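\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Geodesic rigidity of sub-Finsler metrics]{Invariant volume forms and geodesic rigidity of sub-Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse optimal control problem asks whether a cost is determined by its optimal trajectories. For sub-Finsler metrics, it is a nonholonomic form of Hilbert's fourth problem. We prove that on contact distributions, on nonholonomic distributions of rank two, and on generic distributions of large corank, the unparameterised geodesics determine every sub-Finsler metric up to a constant factor and a closed $1$-form. On an arbitrary bracket generating distribution, in dimension at least three, the same holds for a generic metric. The proofs rely on first integrals that are ratios of invariant volume forms.
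\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric need not be determined by its geodesics. The metrics whose geodesics are straight lines, the subject of Hilbert's fourth problem, depend on arbitrary functions, \cite{Hamel}. We will show that nonholonomic constraints can remove this freedom completely.

With constraints, the question is the uniqueness part of the inverse optimal control problem: given the constraint and a class of costs, can the cost be recovered from the minimisers? Jean, Maslovskaya and Zelenko describe this general problem in \cite{JMZ19}, and study quadratic costs as a first step. Here we treat all smooth, strongly convex, homogeneous costs.

Let $M$ be a connected smooth manifold of dimension $n$, and let $D\subset TM$ be a bracket generating distribution of rank $m\geq 2$. A \emph{sub-Finsler metric} is a positively $1$-homogeneous function $F$ on $D$, smooth and positive away from the zero section, such that the fibre Hessian of $F^2$ is positive definite. We do not assume reversibility. Two such metrics are \emph{geodesically equivalent} if they have the same geodesics, normal or abnormal, as oriented unparameterised curves. This is the case when
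\begin{equation}
\tF=cF+\beta|_D, \qquad c>0 \text{ constant}, \quad \beta \text{ a closed $1$-form on } M. \label{trivial}
\end{equation}
We call $F$ \emph{geodesically rigid} if all metrics geodesically equivalent to it have this form.

The Lie bracket induces a skew-symmetric map $[\cdot,\cdot]_x:D_x\times D_x\to T_xM/D_x$. For $\kappa$ in the annihilator $D_x^{\perp}\subset T_x^*M$, define $B_\kappa:D_x\to D_x^*$ by $(B_\kappa y)(e)=\kappa([y,e]_x)$. We consider two conditions at a point $x$:
\begin{itemize}
\item[$(A)$] there is $y\in D_x$ such that $[y,e]_x=0$ only for $e\in\R y$;
\item[$(B)$] $D$ is \emph{fat} at $x$, that is, $m<n$ and $B_\kappa$ is invertible for every $\kappa\neq 0$.
\end{itemize}

Our main results are the following.

\begin{thm}\label{mainthm}
Suppose that each point of a dense subset of $M$ satisfies $(A)$ or $(B)$. Then every sub-Finsler metric on $D$ is geodesically rigid.
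\end{thm}

\begin{thm}\label{genthm}
Let $n\geq 3$ and let $D$ be any bracket generating distribution. For $F$ in a residual set of sub-Finsler metrics, in the Whitney $C^\infty$ topology, the restriction of $F$ to every connected open subset of $M$ is geodesically rigid.
\end{thm}

Neither theorem requires compactness, completeness, analyticity or equiregularity. Theorem \ref{mainthm} covers all contact distributions, all bracket generating distributions of rank $2$ with $n\geq 3$, and generic distributions with $n\geq 2m-1$. In rank at most $3$ and in corank $1$, hence for all proper distributions in dimension at most $5$, it determines exactly the distributions on which all metrics are locally rigid (Corollary \ref{cor}).

The idea comes from Bucataru, \cite{Bucataru}, who extended to Finsler geometry a construction of Matveev and Topalov, \cite{MT98}, and Tabachnikov, \cite{T99}. He obtains first integrals by comparing the invariant volume forms built from the Hilbert forms of two equivalent metrics. For a $1$-homogeneous function $L$ on $D$, write $d_yL\in D_x^*$ for its fibre derivative and $h_L$ for its fibre Hessian. The form $h=h_F$ is positive definite on $D_x/\R y$, and on this space we put
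\begin{equation}
\cH_L=h^{-1}h_L,\qquad \cH=\cH_{\tF},\qquad \det(\cH+\Lambda\operatorname{Id})=\sum_{k=1}^{m}f_k\Lambda^{k-1}. \label{charpol}
\end{equation}
For $D=TM$, the functions $f_k$ are the integrals of \cite{Bucataru}. We prove that they remain first integrals under constraints. This is now much more restrictive, because $f_k$ depends only on the velocity, while many geodesics have the same velocity at a point. Under $(A)$, it forces $f_k$ to be constant. Under $(B)$, there may be nonconstant integrals depending only on the velocity. In that case we average against two invariant volume forms and obtain equality in Minkowski's inequality.

The earlier rigidity results that we know for nonholonomic distributions assume that both metrics are quadratic. Zelenko treated contact and quasi-contact distributions, \cite{Zelenko}. Jean, Maslovskaya and Zelenko proved rigidity up to a conformal factor for generic metrics and for distributions with indecomposable nilpotent approximation, \cite{JMZ19}. In \cite{JMZ21} they removed the conformal factor for generic real analytic structures, and under conditions on complex abnormal extremals. For step $2$ distributions, there are theorems of Eisenhart type by Lin and Zelenko, \cite{LZ}, and of Levi-Civita type by Sinkule and Zelenko, \cite{SZ}. The method of \cite{JMZ19, JMZ21} rests on divisibility of polynomials in the momenta, which is not available for general norms. In Finsler geometry, \'Alvarez Paiva combined first integrals with Minkowski's uniqueness theorem, under a global assumption on the geodesic flow, \cite[Theorem VI]{AP}. We use the same combination in Lemma \ref{reduction}.

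\section{Geodesically equivalent sub-Finsler metrics}

Let $I_x=\{y\in D_x: F(y)=1\}$ be the indicatrix and $ID$ the indicatrix bundle. Put $H(p)=\max_{y\in I_x}p(y)$ for $p\in T_x^*M$, and let $\Sigma=\{H=1\}$, with projection $\pi:\Sigma\to M$. The canonical $1$-form restricts to a contact form $\alpha$ on $\Sigma$. Its Reeb field $X$ is the Hamiltonian field of $H$, and the orbits of $X$ project to the normal geodesics of $F$. The velocity $y=\pi_*X\in I_x$ is determined by $p|_D=d_yF$. Thus $y:\Sigma\to ID$ is an affine bundle modelled on $D^\perp$, and we regard functions on $ID$ as functions on $\Sigma$.

Take a local frame $Y_1,\dots,Y_m$ of $D$ and write $y=y^aY_a$. Define a derivation of the sections of $\pi^*TM$ by
\[
\nabla(fZ)=X(f)Z+fy^a[Y_a,Z],\qquad f\in C^\infty(\Sigma),\quad Z\in\mathfrak{X}(M).
\]
If a vector field $\widehat Z$ on $\Sigma$ projects to $Z$, then
\begin{equation}
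\pi_*[X,\widehat Z]=\nabla Z-\widehat Z(y^a)Y_a. \label{bracket}
\end{equation}

\begin{defn}
Let $L$ be smooth and positively $1$-homogeneous on $D\setminus\{0\}$. A \emph{Hilbert form} of $L$ is a semi-basic $1$-form $\theta$, on an open subset of $\Sigma$, such that $\theta|_D=d_yL$ and $i_Xd\theta=0$.
\end{defn}

Here we view $\theta(p)$ as a covector at $\pi(p)$. The second condition is the analogue of the Rapcs\'ak equation. Since $\theta(X)=L$, formula \eqref{bracket} turns the two conditions into
\begin{equation}
\theta(Y_a)=\frac{\partial L}{\partial y^a},\qquad X(\theta(Z))=\theta(\nabla Z)+Z(L), \label{pmp}
\end{equation}
where $Z(L)$ is the derivative in $x$ with the $y^a$ fixed. Along one orbit, these are the equations of the Pontryagin maximum principle. The projected curve is a reparameterised normal geodesic of a metric $L$ exactly when they have a solution. It is abnormal exactly when they have a nonzero solution for $L=0$. In particular, $\alpha$ is a Hilbert form of $F$.

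For a $\pi$-vertical vector $V$ we have $d\theta(V,\xi)=(V\theta)(\pi_*\xi)$. Hence
\begin{equation}
d\theta(V,\xi)=h_L(Vy,\pi_*\xi)\qquad\text{if } \pi_*\xi\in D. \label{mixed}
\end{equation}

Fix an orbit segment $p(t)$ in the domain of $\theta$. Let $W$ be the space of vector fields $\xi(t)\in\ker\alpha$ along it that are invariant under the flow. The invariant forms $\omega=d\alpha$ and $d\theta$ define constant forms on $W$, and $\omega$ is symplectic. We obtain an operator $R$ on $W$, independent of $t$:
\[
d\theta(\xi,\eta)=\omega(R\xi,\eta)=\omega(\xi,R\eta).
\]
The subspaces $J_t=\{\xi\in W:\pi_*\xi(t)=0\}$ are Lagrangian, and $W/J_t\cong T_xM/\R y$. They form the Jacobi curve of the orbit, \cite{ABR}.

\begin{lem}\label{recursion}
The operator $R$ preserves every $J_t$. The operator induced on $T_xM/\R y$ preserves $D_x/\R y$ and equals $\cH_L$ there.
\end{lem}
\begin{proof}
By \eqref{mixed}, $\omega(RJ_t,J_t)=0$, so $RJ_t\subset J_t$. Let $\xi,\eta\in W$ represent $e$ and $\cH_Le$ in $D_x/\R y$. For $V\in J_t$, formula \eqref{mixed} gives
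\[
\omega(V,R\xi)=h_L(Vy,e)=h(Vy,\cH_Le)=\omega(V,\eta).
\]
Therefore $R\xi-\eta\in J_t$.
\end{proof}

Let $\mathcal{D}^k(p)\subset T_xM$ be the span of the vectors $\nabla^jY_a$ with $j<k$. It does not depend on the frame. We call $p$ \emph{ample} if $\mathcal{D}^k(p)=T_xM$ for some $k$. This is an open condition. Let $\Sigma_0\subset\Sigma$ be the open dense set where the dimensions of $\mathcal{D}^1,\dots,\mathcal{D}^{n+1}$ are locally constant. On each of its components, $\mathcal{T}=\mathcal{D}^n$ is a $\nabla$-invariant subbundle.

\begin{lem}\label{vanishing}
Let $L$ be linear on the fibres of $D$, and let $\theta$ be a Hilbert form of $L$ on an open subset of $\Sigma_0$. Then the restriction of $d\theta$ to $\mathcal{V}=\pi_*^{-1}\mathcal{T}$ vanishes.
\end{lem}
\begin{proof}
By \eqref{bracket}, $\mathcal{V}$ is invariant under the flow, and it is spanned by $X$ and the fields $(\operatorname{ad}X)^jV$, with $V$ vertical and $j\geq 0$. Along an orbit, these fields are derivatives of curves $\xi_t\in J_t$. So the subspace $W_0\subset W$ of fields tangent to $\mathcal{V}$ is spanned by the $J_t$, with $t$ in any open subinterval. Its skew-orthogonal complement $W_0^\omega$ is the intersection of the same $J_t$. Both spaces are $R$-invariant. We work in the symplectic space $\bar W=W_0/W_0^\omega$, with the Lagrangian subspaces $\bar J_t=J_t/W_0^\omega$. We have to show that $R=0$ on $\bar W$.

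On a short interval, choose coordinates in which
\[
\omega((z,w),(z',w'))=w\cdot z'-z\cdot w',\qquad \bar J_t=\{(z,A_tz)\},
\]
with $A_t$ symmetric. If $(z,A_tz)$ is represented by a vertical field $V$, then \eqref{bracket} and \eqref{mixed} give
\begin{equation}
z\cdot\dot A_tz=-\omega(V,[X,V])=h(Vy,Vy)\geq 0. \label{monotone}
\end{equation}
For $s<t$, a null vector $z$ of $A_t-A_s$ satisfies $\dot A_\tau z=0$ on $[s,t]$. Then $(z,A_sz)$ lies in all the corresponding $\bar J_\tau$, so $z=0$. Thus $A_t-A_s$ is positive definite, and the $\bar J_t$ are pairwise transverse.

Take $r<s<t$, arrange that $A_s=0$, and put $C_+=A_t$, $C_-=-A_r$. Each $\xi\in\bar J_s$ splits uniquely as $\xi^++\xi^-$, where
\[
\xi^+=(C_+^{-1}w,w)\in\bar J_t,\qquad \xi^-=(C_-^{-1}w,-w)\in\bar J_r.
\]
If $\eta$ corresponds to $w'$, then $\omega(\xi^+,\eta^-)=w\cdot(C_+^{-1}+C_-^{-1})w'$. This is an inner product on $\bar J_s$. The operator $R$ commutes with the splitting, so it is self-adjoint for this inner product. The spaces $\bar J_s$ span $\bar W$, hence $R$ is diagonalisable on $\bar W$.

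It follows that $R\bar J_t=\bar J_t\cap R\bar W$ is a smooth family of subspaces. Since $h_L=0$, formula \eqref{mixed} gives $(RV)y=0$ for $V\in J_t$. By \eqref{monotone}, every section $(z_t,A_tz_t)$ of this family satisfies $\dot A_tz_t=0$. Its derivative $(\dot z_t,A_t\dot z_t)$ therefore belongs to $\bar J_t\cap R\bar W$ again. So the family is constant, and by transversality it is zero. Thus $R=0$ on $\bar W$.
\end{proof}

For sub-Riemannian metrics, the density of ample covectors is known, \cite[Proposition 5.23]{ABR}. The following argument does not need a polynomial Hamiltonian.

\begin{lem}\label{ample}
Every covector in $\Sigma_0$ is ample.
\end{lem}
\begin{proof}
Solving \eqref{pmp} with $L=0$ from a hypersurface transverse to $X$, we obtain a local frame of the annihilator of $\mathcal{T}$ that consists of Hilbert forms of $L=0$. Their common kernel is $\mathcal{V}$, which is involutive by Lemma \ref{vanishing}. It contains the lifts of the $Y_a$, hence lifts of all their iterated brackets. As $D$ is bracket generating, $\mathcal{T}=\pi^*TM$.
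\end{proof}

From now on, $\tF$ is geodesically equivalent to $F$.

\begin{lem}\label{integrals}
The metric $\tF$ has a unique Hilbert form $\widetilde\alpha$ on the set of ample covectors. The coefficients $f_k$ in \eqref{charpol} satisfy $X(f_k)=0$ on $\Sigma$.
\end{lem}
\begin{proof}
By induction on $j$, equations \eqref{pmp} express $\theta(\nabla^jY_a)$ as a smooth function on $\Sigma$ that depends only on $L$ and $F$. So a solution along an orbit is uniquely determined at an ample covector $p$, by a formula that is smooth near $p$. Taking $L=0$, we see that the geodesic through $p$ is not abnormal. It is therefore a normal geodesic of $\tF$, and the solutions for $L=\tF$ define $\widetilde\alpha$. For quadratic metrics, this is the orbital map of \cite{Zelenko, JMZ19}.

Along a segment of ample covectors, the eigenvalues of $\cH$ vary continuously. By Lemma \ref{recursion}, they stay in the finite spectrum of $R$, so they are constant. Lemma \ref{ample} extends the identity $X(f_k)=0$ to $\Sigma$.
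\end{proof}

\begin{lem}\label{reduction}
If $f_1=\det\cH$ is constant on $I_x$ for a dense set of points $x$, then \eqref{trivial} holds.
\end{lem}
\begin{proof}
By continuity, $f_1$ is a function on $M$. By Lemma \ref{integrals}, $df_1$ vanishes on $D$, so $f_1=c^{m-1}$ for a constant $c>0$. The convex bodies in $D_x^*$ with support functions $\tF$ and $cF$ then have the same surface area measure. Minkowski's uniqueness theorem, \cite[Theorem 8.1.1]{Schneider}, says that such bodies are translates. Thus $b=\tF-cF$ is a smooth section of $D^*$.

The form $\widetilde\alpha-c\alpha$ is a Hilbert form of $b$. By Lemmas \ref{vanishing} and \ref{ample}, it is closed on $\Sigma_0$. A closed semi-basic form is locally a pull-back from $M$. So $b$ has a closed extension near every point of the open dense set $\pi(\Sigma_0)$.

Any closed extension $\beta$ satisfies $\beta([Y,Z])=Y(\beta(Z))-Z(\beta(Y))$. Its value on each iterated bracket of the $Y_a$ is therefore a smooth function computed from $b$ alone. Near an arbitrary point, choose a frame of $TM$ made of such brackets and define $\beta$ by these values. This smooth form agrees with the local closed extensions on a dense open set. Hence it is closed and extends $b$. By uniqueness, the local forms glue.
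\end{proof}

\section{Invariant volume forms on the indicatrix}

Fix $x\in M$ and write $P=d_yF$, $\widetilde P=d_y\tF$. For $\kappa\in D_x^\perp$, the covector $B_\kappa y$ annihilates $y$. So there is a unique vector field $X_\kappa$ on $I_x$ with
\begin{equation}
X_\kappa P=B_\kappa y. \label{xkappa}
\end{equation}
Replacing $p$ by $p+\kappa$ does not change $\pi_*X$. By \eqref{pmp} for $\alpha$, it changes $X(P(Y_a))$ by $(B_\kappa y)(Y_a)$. Consequently, for every function $f$ on $ID$,
\begin{equation}
(Xf)(p+\kappa)=(Xf)(p)+X_\kappa f. \label{shift}
\end{equation}
In particular, Lemma \ref{integrals} gives
\begin{equation}
X_\kappa f_k=0\qquad\text{for all }\kappa\in D_x^\perp. \label{fibreint}
\end{equation}

Choose a constant volume form $\operatorname{vol}$ on $D_x^*$. Let $N$ be a Minkowski norm on $D_x$, and let $K_N\subset D_x^*$ be the convex body with support function $N$. Define a volume form on $I_x$ by
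\[
\Omega_N(e_1,\dots,e_{m-1})=\operatorname{vol}\Big(\frac{d_yN}{N(y)},h_Ne_1,\dots,h_Ne_{m-1}\Big).
\]
We orient $I_x$ by $\Omega_F$. We write $V_1(K,K')$ for the mixed volume $V(K,\dots,K,K')$, and $|K|=V_1(K,K)$.

\begin{lem}\label{volumes}
For Minkowski norms $N$ and $N'$,
\[
\Omega_N=(\det\cH_N)\,\Omega_F,\qquad \int_{I_x}N'\,\Omega_N=mV_1(K_N,K_{N'}).
\]
If a vector field $Y$ on $I_x$ satisfies $Y(d_yN)=B_\zeta y$ for a fixed $\zeta\in D_x^\perp$, then it preserves $\Omega_N$.
\end{lem}
\begin{proof}
The covectors $h_Ne_i=h\cH_Ne_i$ and $d_yN/N-P$ all annihilate $y$. This gives the first formula. The map $y\mapsto d_yN$ identifies $I_x$ with $\partial K_N$, and $N\Omega_N$ with the cone form $\operatorname{vol}(p,\cdot,\dots,\cdot)$. The second formula is then the usual expression of $V_1$ through the surface area measure.

Let $N^*$ be the dual norm. As $B_\zeta$ is skew-symmetric, the field $p\mapsto B_\zeta(d_pN^*)$ is divergence-free and preserves $N^*$. Hence it preserves the cone form on $\partial K_N$. At $p=d_yN$ we have $d_pN^*=y/N(y)$. So $Y/N$ preserves $N\Omega_N$, which means that $Y$ preserves $\Omega_N$.
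\end{proof}

For the rest of this section, $D$ is fat at $x$, and hence near $x$.

\begin{lem}\label{phi}
There is a smooth map $\Phi:I_x\to\operatorname{End}(D_x^\perp)$ such that, for every fixed $\kappa\in D_x^\perp$,
\begin{equation}
X_\kappa\widetilde P=B_{\Phi\kappa}y,\qquad X_\kappa(\Phi\kappa)=0. \label{phieq}
\end{equation}
The operators $\Phi(y)$ are diagonalisable. Their eigenvalues are positive and independent of $y$.
\end{lem}
\begin{proof}
By fatness, the vectors $Y_a$ and $\nabla Y_a$ span the tangent space. So all covectors in $\Sigma$ over a neighbourhood of $x$ are ample. By \eqref{pmp} and \eqref{shift}, the difference $\kappa'=\widetilde\alpha(p+\kappa)-\widetilde\alpha(p)$ belongs to $D^\perp$ and satisfies $B_{\kappa'}y=X_\kappa\widetilde P$. This determines it as $\kappa'=\Phi\kappa$, where $\Phi$ is linear and depends smoothly on $(x,y)$.

Complete the $Y_a$ to a frame by fields $Z_i$, and use $w_i=p(Z_i)$ as coordinates on the fibres of $\Sigma\to ID$. Then $\widetilde\alpha(Z_i)=a_i+\sum_j\Phi_{ij}w_j$, where $a_i$ and $\Phi_{ij}$ are functions on $ID$. By \eqref{pmp}, both $X(\widetilde\alpha(Z_i))$ and $X(w_j)$ are affine in $w$. On the other hand, by \eqref{shift}, the quadratic part of $X(a_i+\sum_j\Phi_{ij}w_j)$ is $\sum_j(X_\kappa\Phi_{ij})w_j$, where $\kappa(Z_j)=w_j$. This part must vanish, which proves \eqref{phieq}.

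The first equation in \eqref{phieq} says that $\cH X_\kappa=X_{\Phi\kappa}$. The map $\kappa\mapsto X_\kappa(y)$ is injective, so $\Phi(y)$ is conjugate to a restriction of $\cH$. It is therefore diagonalisable, with positive eigenvalues.

On an open dense subset of $I_x$, the eigenvalues and eigenspaces of $\Phi$ are smooth. Take a curve $y_s$ in this subset, with smooth eigenvectors $\kappa_s\neq0$ and eigenvalues $\lambda_s$. Let $y_s(t)$ be the orbit of $X_{\kappa_s}$ through $y_s$. By \eqref{phieq}, $\Phi\kappa_s=\lambda_s\kappa_s$ along the whole orbit, and
\[
\vartheta_s=\widetilde P(y_s(t))-\lambda_sP(y_s(t))
\]
is independent of $t$. Differentiate in $s$ and evaluate on $y_s(t)$. Both Hessians have $y$ in their kernel, and $P(y)=1$. We obtain
\begin{equation}
\frac{d\vartheta_s}{ds}\big(y_s(t)\big)=-\frac{d\lambda_s}{ds}\qquad\text{for all }t. \label{variation}
\end{equation}
Along any orbit of $X_\kappa$ with $\kappa\neq0$, formula \eqref{xkappa} gives
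\begin{equation}
\frac1T\int_0^Ty(t)\,dt=\frac1TB_\kappa^{-1}\big(P(y(T))-P(y(0))\big)\longrightarrow0\qquad (T\to\infty). \label{mean}
\end{equation}
Averaging \eqref{variation} yields $d\lambda_s/ds=0$. So the coefficients of the characteristic polynomial of $\Phi$, which are smooth, have zero differential on a dense set. They are constant because $I_x$ is connected.
\end{proof}

\begin{lem}\label{fat}
If $D$ is fat at $x$, then $f_1$ is constant on $I_x$.
\end{lem}
\begin{proof}
Let $\lambda_j$ be the distinct eigenvalues of $\Phi$. The spectral projections $\Pi_j$ are smooth on $I_x$. By Fubini's theorem, we can choose $\zeta\in D_x^\perp$ with $\Pi_1\zeta\neq0$ almost everywhere. For real $s$ outside the spectrum, put
\[
\kappa_s=(\Phi-s)^{-1}\zeta=\sum_j\frac{\Pi_j\zeta}{\lambda_j-s},\qquad E_s(y)=X_{\kappa_s(y)}(y).
\]
We establish two properties of the field $E(y)=X_{\Pi_1(y)\zeta}(y)$.

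First, $E$ preserves both $\Omega_F$ and $\Omega_{\tF}$. For $s<0$, the function $N=\tF-sF$ is a Minkowski norm, and $E_s(d_yN)=B_\zeta y$. By Lemma \ref{volumes}, $E_s$ preserves $\Omega_N=\det(\cH-s)\,\Omega_F$. By \eqref{fibreint}, it preserves the positive factor $\det(\cH-s)$, and hence it preserves $\Omega_F$. The functions $s\mapsto1/(\lambda_j-s)$ are linearly independent, so $E$ preserves $\Omega_F$. By \eqref{fibreint} again, it preserves $\Omega_{\tF}=f_1\Omega_F$.

Second, $\Pi_1\zeta$ is constant along the orbits of $E$. Fix $y_0$ and let $\kappa=\kappa_s(y_0)$. By \eqref{phieq}, the equality $(\Phi-s)\kappa=\zeta$ persists along the orbit of $X_\kappa$ through $y_0$. Hence $E_s(\kappa_s)=0$. Multiplying by $(\lambda_1-s)^2$ and letting $s\to\lambda_1$, we get $E(\Pi_1\zeta)=0$.

Write $\lambda=\lambda_1$. The orbit of $E$ through almost every point is thus an orbit of $X_\kappa$, for a fixed $\kappa\neq0$ with $\Phi\kappa=\lambda\kappa$. Along it, $\vartheta=\widetilde P-\lambda P$ is constant and $\tF-\lambda F=\vartheta(y)$. By \eqref{mean}, this function has time average zero. Invariance of the two volume forms and dominated convergence give
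\[
\int_{I_x}(\tF-\lambda F)\,\Omega_F=\int_{I_x}(\tF-\lambda F)\,\Omega_{\tF}=0.
\]
With $K=K_F$ and $\widetilde K=K_{\tF}$, Lemma \ref{volumes} rewrites these equalities as
\begin{equation}
V_1(K,\widetilde K)=\lambda|K|,\qquad |\widetilde K|=\lambda V_1(\widetilde K,K). \label{mixedvol}
\end{equation}
Minkowski's inequality, \cite[Theorem 7.2.1]{Schneider}, states that $V_1(K,K')^m\geq|K|^{m-1}|K'|$ for convex bodies with interior points, with equality only if they are homothetic. Applied to \eqref{mixedvol}, it gives both $\lambda^m|K|\geq|\widetilde K|$ and $|\widetilde K|\geq\lambda^m|K|$. So equality holds, $\widetilde K$ is a translate of $\lambda K$, and $f_1=\lambda^{m-1}$.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{genthm} and some particular cases}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $(A)$ holds at $x$. It is a maximal rank condition on $y$, so it holds for a dense set of $y\in I_x$. For such $y$, the covectors $B_\kappa y$ span the annihilator of $y$, so the vectors $X_\kappa(y)$ span $T_yI_x$. By \eqref{fibreint}, $f_1$ is constant on $I_x$. If $(B)$ holds at $x$, the same conclusion is Lemma \ref{fat}. Lemma \ref{reduction} completes the proof.
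\end{proof}

For Theorem \ref{genthm} we use a perturbation familiar from the Hamiltonian versions of Franks' lemma, see \cite{RR}.

\begin{proof}[Proof of Theorem \ref{genthm}]
If $m=2$, then $[\cdot,\cdot]_x\neq0$ on a dense set. There $(A)$ holds, and Theorem \ref{mainthm} applies. Assume $m\geq3$.

Call five Lagrangian subspaces of $W$ \emph{general} if only scalar operators preserve all of them. In $\R^{n-1}\oplus\R^{n-1}$, an example consists of the two summands and the graphs of three matrices: the identity, a diagonal matrix with distinct entries, and a symmetric matrix without zero entries. Being general is a maximal rank condition on a connected real analytic manifold of $5$-tuples, so it is open and dense.

Let $O$ belong to a countable base of nonempty open sets in the bundle of rays of $D$. Let $\mathcal{G}_O$ be the set of metrics having a compact orbit segment of ample covectors, with velocities in $O$, whose Jacobi curve contains a general $5$-tuple. This set is open. We show that it is dense.

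Given $F$, Lemma \ref{ample} provides a segment $p(t)\in\Sigma_0$, $0\leq t\leq T$, of ample covectors with velocities in $O$. If it is short, its projection $\gamma$ is embedded and, by the proof of Lemma \ref{vanishing}, the $J_t$ are pairwise transverse. Fix $0=t_0<t_1<\dots<t_5=T$. Consider the metric $F/(1+u)$, where $u$ is a small compactly supported function on $M$ with $u=0$ and $du=0$ along $\gamma$. Its Hamiltonian $(1+u)H$ has the same orbit $p(t)$. The Hamiltonian of the linearised flow changes by $\frac12d^2u(\pi_*\xi,\pi_*\xi)$. So the first variation of $J_{t_i}$, viewed as a quadratic form on $J_{t_i}$, is, up to sign,
\[
\xi\longmapsto\int_0^{t_i}d^2u\big(\pi_*\xi(\tau),\pi_*\xi(\tau)\big)\,d\tau.
\]
Along $\gamma$, the Hessian $d^2u$ can be any smooth family of quadratic forms on $T_{\gamma(\tau)}M/\R\dot\gamma\cong W/J_\tau$. For $t_{i-1}<\tau<t_i$, the map $J_{t_i}\to W/J_\tau$ is an isomorphism. Families supported in $(t_{i-1},t_i)$ therefore produce any variation of $J_{t_i}$ and leave the earlier subspaces unchanged. Thus $u\mapsto(J_{t_1},\dots,J_{t_5})$ is a submersion at $0$ on a suitable finite-dimensional space of functions. Arbitrarily small $u$ then give a general $5$-tuple, while the segment stays ample. So $\mathcal{G}_O$ is dense.

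Let $F$ belong to all the sets $\mathcal{G}_O$, and let $\tF$ be equivalent to $F$ on a connected open set. On each of the above segments lying over this set, the operator $R$ of $\widetilde\alpha$ is scalar, by Lemma \ref{recursion}. Hence $\cH$ is scalar on a dense set, and so $\cH=\lambda\operatorname{Id}$ everywhere. On $I_x$ this reads $d\widetilde P=\lambda\,dP$, which implies $d\lambda\wedge dP=0$. Since $dP$ has rank $m-1\geq2$, the function $\lambda$ is constant on $I_x$. Lemma \ref{reduction} applies.
\end{proof}

We turn to particular cases of Theorem \ref{mainthm}. Contact distributions, quaternionic contact distributions and the horizontal distributions of groups of Heisenberg type are fat. Condition $(A)$ holds whenever the bracket $\Lambda^2D_x\to T_xM/D_x$ is injective, in particular on free nilpotent groups of any step at least two. If $n-m\geq m-1$, it is a nonempty Zariski open condition on the $1$-jet of $D$. It then holds on a dense set for a generic distribution.

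Some hypothesis on $D$ is necessary. Recall that a \emph{Cauchy characteristic} is a section $Z$ of $D$ with $[Z,D]\subset D$.

\begin{cor}\label{cor}
Let $m<n$, and assume that $m\leq3$ or $m=n-1$. The following are equivalent:
\begin{itemize}
\item[(i)] every sub-Finsler metric on $D$, over every connected open subset of $M$, is geodesically rigid;
\item[(ii)] $D$ has no nonzero Cauchy characteristic on any open subset of $M$.
\end{itemize}
\end{cor}
\begin{proof}
If (ii) fails, then locally $M=M'\times\R$ and $D=D'\oplus\R\partial_z$. For a sub-Riemannian metric $g'$ on $D'$, the metrics $g'+dz^2$ and $g'+2dz^2$ have the same geodesics. Their norms are not related by \eqref{trivial}.

If (ii) holds, the space $\{e\in D_x:[e,D_x]_x=0\}$ is zero on the open dense set where its dimension is locally constant. Take $x$ in this set. If $m=n-1$, then $(B)$ holds at $x$. If $m=2$, then $(A)$ holds. If $m=3$, the bracket $\Lambda^2D_x\to T_xM/D_x$ has rank at least two, since a single $2$-form on $\R^3$ has a kernel. It therefore vanishes on at most one plane, and any $y$ outside that plane satisfies $(A)$. In each case, Theorem \ref{mainthm} gives (i).
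\end{proof}

We do not know whether indecomposability of the nilpotent approximation, the hypothesis used for quadratic metrics in \cite{JMZ19}, makes every sub-Finsler metric rigid. For distributions that satisfy neither $(A)$ nor $(B)$, we have proved rigidity only for generic metrics.

\end{document}
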